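\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tip}{\mathrm{tip}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Continuation through pinch-off]{Unique continuation through pinch-off for the slender-jet equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slender-jet equations for a liquid thread with inertia, viscosity, and surface tension after the thread has broken. In 1995 Eggers predicted, from formal expansions and numerical shooting, that the state at breakup has a unique self-similar continuation with a receding tip. We prove this for all amplitudes of the breakup state for which the fluid does not move towards the pinch point. The tip is treated as an equilibrium of a dynamical system, and the profile is found by shooting. We then show that the time-dependent problem selects this profile: data that only have the right asymptotics at the pinch point possess exactly one asymptotically self-similar continuation. This continuation is not affected by small relative changes of the flow on a microscopic scale.
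\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper is concerned with the slender-jet equations \cite{ED,E95}
\begin{equation}\label{jet}
\partial_t h+v\partial_z h=-\tfrac12 h\partial_z v,\qquad
\partial_t v+v\partial_z v=h^{-2}\partial_z F,\qquad F:=h+3h^2\partial_z v .
\end{equation}
Here $h=h(z,t)>0$ is the radius of an axisymmetric liquid thread, $v=v(z,t)$ is its axial velocity, and $F$ is the axial force, which has a capillary and a viscous part. All material constants have been scaled out.

Equations~\eqref{jet} are the standard model for drop formation \cite{E97,EF}. Eggers \cite{E93,E95} computed a similarity solution that pinches off at $(z,t)=(0,0)$. On the side $z>0$ it leaves behind the state
\begin{equation}\label{state}
h(z,0)=az^2,\qquad v(z,0)=b/z .
\end{equation}
The side $z<0$ has the same form with other constants and is reduced to $z>0$ by the reflection $(z,v)\mapsto(-z,-v)$. The numerical values are $(a,b)\approx(4.6,\,0.07)$ on one side and $(a,b)\approx(6\cdot10^{-4},\,57)$ on the other. Further numerical profiles were found in \cite{BLS}, and the stability of the first two was computed in \cite{DZSE}.

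For $t>0$ there are two separate bodies of fluid. The right one ends at a free boundary $z=z_\tip(t)$, which moves with the fluid and on which no force acts:
\begin{equation}\label{tipcond}
\frac{\d z_\tip}{\d t}=v\quad\text{and}\quad F=0\qquad\text{at }z=z_\tip(t).
\end{equation}
The main claim of \cite{E95} is that \eqref{state} has a \emph{unique continuation} to $t>0$, so that drop formation does not depend on the molecular events that sever the thread. The argument consists of a self-similar ansatz, a two-parameter formal expansion at the tip, and a numerical adjustment of these parameters to the two pairs $(a,b)$ above. The structure of the tip was examined further in \cite{E14}; see also \cite{EF}. The rigorous literature that we know of concerns the time before breakup. It includes finite-time breakup without inertia \cite{Ren} and the persistence of smoothness for as long as $h$ stays positive \cite{CDNP}. We are not aware of a proof that the continuation exists, or that it is unique, even among self-similar solutions.

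There is reason to be careful about uniqueness. Short waves on a thread under tension grow at the rate $F/(6h^2)$, which is the Rayleigh--Plateau instability. Near the pinch point this rate is of order $1/t$, so it is not integrable at $t=0$, and the constant is large for a thin thread. Instability of a solution emanating from scale-invariant data is a known route to non-uniqueness \cite{JS}.

Our starting point is the method that Ben Belgacem, Gnann, and Kuehn \cite{BGK}, following \cite{GGO}, applied to the contact line of a thin film. In a logarithmic variable the free boundary becomes a manifold of equilibria. Its unstable fibers and their resonances determine the singular expansion, and the global solution is obtained between an undershoot and an overshoot. We carry this method over to the tip of a thread and complement it with an energy estimate for the evolution. In non-technical terms, we obtain the following.
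\begin{itemize}
\item For all $a>0$ and $b\ge0$ there is exactly one self-similar continuation of \eqref{state}. At the tip it is analytic in the mass variable and its power $2/5$ (Theorem~\ref{th:profile}).
\item Data on a bounded fragment that behave like \eqref{state} as $z\searrow0$ have exactly one asymptotically self-similar continuation. Uniqueness holds in a fixed scale-invariant neighborhood of it (Theorem~\ref{th:cont}).
\item If the flow is restarted at a time $t_0$ with a small relative error on the scale of the tip, the solution converges to the same continuation as $t_0\searrow0$ (Theorem~\ref{th:micro}).
\end{itemize}

Section~\ref{sec:trafo} introduces the variables that we use, and Section~\ref{sec:main} states the results. The profile equations are studied locally in Section~\ref{sec:local} and globally in Section~\ref{sec:global}. Section~\ref{sec:pde} treats the time-dependent problem.

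\section{Transformations}\label{sec:trafo}
In the mass variable $s:=\int_{z_\tip}^z h^2\,\d z'$, problem \eqref{jet}, \eqref{tipcond} reads
\begin{equation}\label{lag}
\partial_t h^{-2}=\partial_s v,\qquad \partial_t v=\partial_sF,\qquad
F=h+3h^4\partial_sv=h-3\partial_th^2,\qquad F|_{s=0}=0 .
\end{equation}
The state \eqref{state} becomes
\begin{equation}\label{exact}
h=As^{2/5},\quad v=Bs^{-1/5},\qquad\text{where }A:=(25a)^{1/5},\quad B:=A^2b/5 .
\end{equation}
As is customary for one-dimensional viscous flow \cite{KS}, we integrate the momentum equation. With $P:=\int_0^sv\,\d s'$ and $Q:=P+3h^2$ we get
\begin{equation}\label{PQ}
\partial_tP=3h^4\partial_s^2P+h,\qquad \partial_tQ=h,\qquad 3h^2=Q-P,\qquad P|_{s=0}=0 .
\end{equation}
We consider a fragment $0\le s\le L$ whose other end is held at rest, $\partial_sP|_{s=L}=0$. The case $L=\infty$, without this condition, is used only for the data \eqref{exact}. For data $(h_0,v_0)$ we put $P_0:=\int_0^sv_0\,\d s'$ and $Q_0:=P_0+3h_0^2$. The following notion of solution asks for no more than continuity of $h$ and $P$.

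\begin{definition}\label{def:cont}
A \emph{continuation} of $(h_0,v_0)$ is a pair $(h,P)$ of continuous functions of $s\in[0,L]$ and $t\in[0,T]$, with $h>0$ except at $(0,0)$ and with $P|_{s=0}=0$, such that $Q:=P+3h^2$ and $W:=\int_0^tP\,\d t'$ satisfy
\begin{equation}\label{weak}
Q=Q_0+\int_0^th\,\d t',\qquad \partial_s^2W=h^{-2}-h_0^{-2}\ \text{ for }s>0,\qquad \partial_sW|_{s=L}=0 .
\end{equation}
\end{definition}
The position of a particle is $z=\int_0^sh_0^{-2}\,\d s'+\partial_sW$, so that $z_\tip=\partial_sW|_{s=0}$.

\medskip

The ansatz $h=t\Phi(\xi)$, $v=t^{-1/2}\Psi(\xi)$, $\xi=t^{-1/2}z$ turns \eqref{jet}--\eqref{tipcond} into Eggers' problem \cite[\S IV]{E95}:
\begin{subequations}\label{euler}
\begin{gather}
\left(\Psi-\tfrac\xi2\right)\Phi'=-\Phi\left(1+\tfrac12\Psi'\right),\qquad
\left(\Psi-\tfrac\xi2\right)\Psi'-\tfrac12\Psi=\frac{(\Phi+3\Phi^2\Psi')'}{\Phi^2}\quad\text{for }\xi>\xi_\tip,\\
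\Phi=\cO(1),\quad \Psi\to\xi_\tip/2,\quad \Phi+3\Phi^2\Psi'\to0\quad\text{as }\xi\searrow\xi_\tip,\\
\xi^{-2}\Phi\to a,\quad \xi\Psi\to b\quad\text{as }\xi\to\infty .
\end{gather}
\end{subequations}
The unknowns are $\xi_\tip$, $\Phi>0$, and $\Psi$. Let $\eta:=\int_{\xi_\tip}^\xi\Phi^2\,\d\xi'=st^{-5/2}$. Differentiation shows that $\eta=\frac25\Phi^2(\frac\xi2-\Psi)$. We write $\varphi,\psi,\theta$ for $\Phi,\Psi,\Phi+3\Phi^2\Psi'$ as functions of $\eta$, and we set $D:=\frac52\eta\frac{\d}{\d\eta}$. Then \eqref{euler} is equivalent to
\begin{subequations}\label{prof}
\begin{gather}
D\varphi=\varphi+\frac{\theta-\varphi}{6\varphi},\qquad
\psi'=\frac{\theta-\varphi}{3\varphi^4},\qquad
\theta'=-\tfrac12\psi-D\psi\quad\text{for }\eta>0,\label{ode}\\
\psi=\cO(1),\quad\theta\to0\quad\text{as }\eta\searrow0,\label{bc0}\\
\eta^{-2/5}\varphi\to A,\quad \eta^{1/5}\psi\to B\quad\text{as }\eta\to\infty,\label{bcinf}
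\end{gather}
\end{subequations}
with $\varphi>0$. The way back uses Lemma~\ref{lem:tip} and the function $\xi$ defined next.

For any solution of \eqref{ode} put
\[
\xi:=2\psi+5\eta\varphi^{-2},\qquad p:=\tfrac12\theta+\tfrac54\eta\psi,\qquad q:=p+3\varphi^2,\qquad J:=p-\tfrac12\eta\xi .
\]
A direct computation shows that \eqref{ode} is equivalent to
\begin{equation}\label{sys}
\xi'=\varphi^{-2},\qquad J'=-3\eta\varphi^{-2},\qquad (2-D)q=\varphi,\qquad\text{where }3\varphi^2=q-J-\tfrac12\eta\xi .
\end{equation}
We will also use the identities
\begin{equation}\label{ids}
p'=\psi,\qquad (2-D)p=\theta=\varphi+3\varphi^4p'',\qquad
\theta=\tfrac{25}{4}\eta^2\varphi^{-2}+2J-\tfrac14\eta\xi .
\end{equation}

\section{Main Results and Discussion}\label{sec:main}
\subsection{Notation}
Throughout, $a>0$ and $b\ge0$ are fixed, and $\Gamma:=3A^2+\frac54B>0$. We write $f\lesssim g$ if $f\le Cg$ for some constant $C$. This constant may depend on $a$, $b$, the data, and the solutions under discussion. When a family of approximate solutions is considered, it is the same for the whole family. We set $f_+:=\max\{f,0\}$, and $W^{2,1}_2$ is the space of functions $f$ with $f,\partial_sf,\partial_s^2f,\partial_tf\in L^2$.

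\subsection{Main Results}
\begin{theorem}\label{th:profile}
For all $a>0$ and $b\ge0$, problem \eqref{euler} has exactly one solution. It satisfies $\xi_\tip>0$, $\Psi>0$, and $\Psi'<0$. Near the tip, $\varphi$, $\psi$, and $\theta$ are analytic functions of $(\eta^{2/5},\eta)$, and for some constant $c$
\[
\varphi=\tfrac16+c\,\eta^{2/5}+\cO(\eta),\qquad \psi=\tfrac12\xi_\tip-72\eta+\cO(\eta^{7/5})\qquad\text{as }\eta\searrow0 .
\]
\end{theorem}
In particular, the two halves of the thread move apart. We denote the corresponding continuation of \eqref{exact} by
\[
h_*(s,t):=t\varphi(\eta),\qquad P_*(s,t):=t^2p(\eta),\qquad \eta=st^{-5/2}.
\]
Next, let $L<\infty$ and consider data $0<h_0\in C^0((0,L])$ and $v_0\in C^1((0,L])$ with
\begin{equation}\label{data}
s^{-2/5}h_0\to A,\quad s^{1/5}v_0\to B\quad\text{as }s\searrow0,\qquad |v_0'|\lesssim s^{-6/5},\qquad v_0(L)=0 .
\end{equation}
No smallness and no rate of convergence are assumed. We compare the radius with
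\[
H:=m\,h_*,\qquad\text{where }m(s):=h_0(s)/(As^{2/5}).
\]
The function $m$ is continuous and positive on $[0,L]$, with $m(0)=1$, and $H=h_0$ at $t=0$.

\begin{theorem}\label{th:cont}
Data satisfying \eqref{data} have a continuation $(h,P)$ on some interval $[0,T]$ with
\[
\sup_{0\le s\le L}|h/H-1|\to0\quad\text{and}\quad t^{-1/2}z_\tip(t)\to\xi_\tip\qquad\text{as }t\searrow0 .
\]
Moreover, $P\in W^{2,1}_2((0,L)\times(t,T))$ for all $t>0$, so that \eqref{PQ} holds almost everywhere. There is $\delta>0$, depending only on $a$ and $b$, such that every continuation $(\tilde h,\tilde P)$ of the same data with
\begin{equation}\label{class}
\limsup_{(s,t)\to(0,0)}|\tilde h/h_*-1|<\delta
\end{equation}
coincides with $(h,P)$ for as long as both are defined.
\end{theorem}

To model the microscopic severing of the thread, let $g$ be continuous and $f\in H^1$ on $[0,\infty)$. Assume that both vanish on $[1,\infty)$ and that $f(0)=0$. We call
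\begin{equation}\label{restart}
h=(1+g(\eta))H,\qquad P=P_0+P_*(s,t)-P_*(s,0)+t^2f(\eta),
\end{equation}
evaluated at $t=t_0>0$, a \emph{restart} at time $t_0$ of size $\|g\|_{L^\infty}+\|f'\|_{L^2}$.

\begin{theorem}\label{th:micro}
For data satisfying \eqref{data} there are $\eps_0,T>0$ with the following property. The solution of \eqref{PQ} with $\partial_sP|_{s=L}=0$ that starts from a restart of size at most $\eps_0$ at a time $t_0<T$ exists on $[t_0,T]$. As $t_0\searrow0$, it converges uniformly to the continuation of Theorem~\ref{th:cont}, however the restarts are chosen.
\end{theorem}

\subsection{Discussion}
The radius $t/6$ of the tip and the exponent $2/5$ were found formally by Eggers. Here $2/5$ arises as the ratio of two unstable eigenvalues. These are non-resonant, so the logarithms that occur in \cite{BGK} for certain mobilities are absent. Uniqueness of the profile comes from a monotonicity of \eqref{sys} in the direction of decreasing $\eta$.

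The reason for uniqueness in Theorem~\ref{th:cont} is that the tip overtakes a disturbance before it has had time to grow. We express this through a weight that discounts the accumulated Rayleigh--Plateau growth, in the spirit of the weighted norms for traveling fronts in \cite{Sat}. The cost of the weight is affordable because the force obeys the bound $\theta<\frac{25}4\eta^2\varphi^{-2}$ for all $a>0$, $b\ge0$. Existence is then deduced from uniqueness by a blow-up argument of the type introduced in \cite{GS}.

The results have the following limits. They concern the model \eqref{jet}, not the Navier--Stokes equations, and they take the state at breakup as given. The condition $b\ge0$ is a hypothesis, which the numerical values of \cite{E95} meet on both sides. Theorem~\ref{th:profile} involves no smallness, but we do not exclude continuations that are not self-similar and violate \eqref{class}, nor do we treat restarts of large size.

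\section{Local analysis at the tip and at infinity}\label{sec:local}
\subsection{The tip}
\begin{lemma}\label{lem:tip}
A solution of \eqref{ode} and \eqref{bc0} satisfies $J(0+)=0$ and $\theta=\cO(\eta)$. Near $\eta=0$ it is an analytic function of $(\eta^{2/5},\eta)$, with $\varphi=\frac16+c\eta^{2/5}+\cO(\eta)$ and $\psi=\psi_0-72\eta+\cO(\eta^{7/5})$ for some constants $c,\psi_0$.
\end{lemma}
\begin{proof}
Since $\xi=2\psi+5\eta\varphi^{-2}$ is increasing and $\psi$ is bounded, $\xi$ is bounded near $0$ and $\varphi^2\gtrsim\eta$. As $p\to0$ and $p'=\psi$, the functions $p$, $\theta$, and $J$ are $\cO(\eta)$. Hence
\[
D\big(\eta^{-2/5}(\varphi-\tfrac16)\big)=\eta^{-2/5}\frac{\theta}{6\varphi}=\cO(\eta^{1/10}).
\]
Integrating, we find $\varphi=\frac16+\cO(\eta^{2/5})$. Inserting this into the last display and into the equation for $\psi$ gives the two expansions.

In the variable $r:=\frac25\log\eta$ we have $D=\frac{\d}{\d r}$, and \eqref{ode} becomes the autonomous system
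\[
\frac{\d}{\d r}\begin{pmatrix}\eta\\ \varphi\\ \psi\\ \theta\end{pmatrix}
=\begin{pmatrix}\frac52\eta\\ \varphi-\frac16+\frac16\theta\varphi^{-1}\\ \frac56\eta(\theta-\varphi)\varphi^{-4}\\ -\frac54\eta\psi-\frac{25}{12}\eta^2(\theta-\varphi)\varphi^{-4}\end{pmatrix}.
\]
The surface $\{\eta=0,\ \theta=\varphi-6\varphi^2\}$ consists of equilibria. At $(0,\frac16,\psi_0,0)$ the vector field is analytic, and its linearization has the eigenvalues $\frac52,1,0,0$. Our orbit converges to this point at the rate $\cO(e^r)$ as $r\to-\infty$. It therefore lies on the two-dimensional strong unstable manifold, which is analytic \cite[Ch.~13, \S4]{CL}. On this manifold the eigenvalues $1$ and $\frac52$ are positive, and neither is an integer multiple of the other. By Poincar\'e's theorem \cite[Ch.~5]{Arn} the flow on it is analytically conjugate to its linearization. Thus the orbit is an analytic function of $(e^r,e^{5r/2})=(\eta^{2/5},\eta)$.
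\end{proof}

\subsection{The far field}
We use the following consequence of Duhamel's formula. If $y'+\alpha y=f$ and $\alpha\ge c\eta^{-3/5}$ with $c>0$, then
\begin{equation}\label{duh}
|y(\eta)|\le|y(\eta_1)|\,e^{-c(\eta^{2/5}-\eta_1^{2/5})}+\sup_{[\eta_1,\eta]}|f|/\alpha\qquad\text{for }\eta\ge\eta_1 .
\end{equation}
By \eqref{ode}, the viscous force $\sigma:=\theta-\varphi$ solves
\begin{equation}\label{sigma}
\sigma'+\alpha\sigma=-\frac\psi2-\frac{2\varphi}{5\eta},\qquad \alpha:=\frac{5\eta}{6\varphi^4}+\frac1{15\eta\varphi}.
\end{equation}
Under \eqref{bcinf}, estimate \eqref{duh} and the relation $p'=\psi$ give
\begin{equation}\label{far}
\sigma=\cO(\eta^{2/5}),\qquad \eta^{-4/5}p\to\tfrac54B\qquad\text{as }\eta\to\infty .
\end{equation}

\begin{lemma}\label{lem:far}
Consider two different solutions of \eqref{ode} that satisfy \eqref{bcinf}, and let $\Delta$ denote the first minus the second. Then $\Delta\varphi$, $\Delta\xi$, $\Delta J$, and $\Delta q$ decay faster than any power of $\eta$ as $\eta\to\infty$, and $\Delta\varphi$ has no zero for large $\eta$.
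\end{lemma}
\begin{proof}
All points in this proof are large. By \eqref{far}, $M(\eta):=\sup_{x\ge\eta}x^{-2/5}|\Delta\sigma(x)|$ is finite. The function $y:=\eta^{-2/5}\Delta\varphi$ tends to zero and solves
\[
Dy+\frac{\sigma_2}{6\varphi_1\varphi_2}\,y=\frac{\eta^{-2/5}\Delta\sigma}{6\varphi_1}.
\]
The coefficient of $y$ is $\cO(\eta^{-2/5})$, hence integrable with respect to $\d\eta/\eta$. Integration from infinity shows that $|\Delta\varphi|\lesssim M(\eta)$. It also shows that $\Delta\varphi$ has no zero on $[\eta,\infty)$ if $\Delta\sigma$ has none there.

Next we integrate $(2-D)\Delta p=\Delta\sigma+\Delta\varphi$ from infinity, using $\eta^{-4/5}\Delta p\to0$. This gives $|\Delta p|\lesssim M(\eta)\eta^{2/5}$, and then $|\Delta\psi|\lesssim M(\eta)\eta^{-3/5}$ by the definition of $p$. Since $|\Delta\alpha|\lesssim M(\eta)/\eta$, equation \eqref{sigma} yields $|\Delta\sigma'+\alpha_1\Delta\sigma|\lesssim M(\eta)\eta^{-3/5}$. By \eqref{duh},
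\[
|\Delta\sigma(\eta)|\lesssim|\Delta\sigma(\eta_1)|\,e^{-c(\eta^{2/5}-\eta_1^{2/5})}+M(\eta_1)\qquad\text{for }\eta\ge\eta_1 .
\]
If $\Delta\sigma(\eta_1)=0$, we get $M(\eta_1)\lesssim\eta_1^{-2/5}M(\eta_1)$. For large $\eta_1$ this forces $M(\eta_1)=0$, and the solutions coincide. So $\Delta\sigma$, and with it $\Delta\varphi$, has no large zero.

The choice $\eta_1=\eta/2$ gives $M(\eta)\lesssim\eta^{-2/5}M(\eta/2)$. By iteration, $M$ decays faster than any power. The same then holds for $\Delta\varphi,\Delta\psi,\Delta\theta$, and therefore for $\Delta\xi,\Delta J,\Delta q$.
\end{proof}

\section{Global profiles}\label{sec:global}
\subsection{Existence (shooting argument)}
We shoot from a large radius towards the tip. The following lemma keeps $\varphi$ away from zero.

\begin{lemma}\label{lem:lower}
Let $\Lambda\ge1$, and consider a solution of \eqref{sys}.
\begin{itemize}
\item[(a)] At every point $\eta\le(\Gamma/\Lambda)^5$ where $J\le0$, $\xi\le\Lambda$, and $q\ge\Gamma\eta^{4/5}$, we have $6\varphi^2\ge\Gamma\eta^{4/5}$.
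\item[(b)] Suppose that $-\Lambda\le J\le0$, $\xi\le\Lambda$, and $q\ge\Gamma\eta^{4/5}$ on $(0,R]$. Then $\varphi\ge c\eta^{2/5}$ on $(0,R]$, where $c>0$ depends only on $\Gamma,\Lambda,R$. Moreover, $\psi$ is bounded and $\theta(0+)=2J(0+)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a) we have $3\varphi^2\ge\Gamma\eta^{4/5}-\frac12\Lambda\eta\ge\frac12\Gamma\eta^{4/5}$. For (b), let $\eta_0:=\min\{R,(\Gamma/\Lambda)^5\}$. Part (a) covers $(0,\eta_0]$. By \eqref{ode} and \eqref{ids},
\[
3D\varphi^2=6\varphi^2-\varphi+\tfrac{25}4\eta^2\varphi^{-2}+2J-\tfrac14\eta\xi .
\]
On $[\eta_0,R]$ the right-hand side is positive whenever $\varphi$ lies below a constant depending only on $\Gamma,\Lambda,R$. This proves the lower bound. It follows that $\varphi^{-2}$ is integrable, so $\xi$ and $\psi$ are bounded. The last identity in \eqref{ids} gives $\theta(0+)=2J(0+)$.
\end{proof}

\begin{proposition}\label{prop:shoot}
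For each $R>0$ there is a solution of \eqref{ode} and \eqref{bc0} on $(0,R]$ with $q(R)=\Gamma R^{4/5}$ and $p(R)=\frac54BR^{4/5}$. It satisfies $J\le0$ and $q\ge\Gamma\eta^{4/5}$.
\end{proposition}
\begin{proof}
We solve \eqref{sys} backwards from $\eta=R$, with the stated values of $q$ and $p$ and with the shooting parameter $\lambda:=\xi(R)$. Thus $\varphi(R)=AR^{2/5}$ and $J(R)=p(R)-\frac12R\lambda$. On the interval of existence we have $\xi\le\lambda$ and $J\ge J(R)$. Since $\eta^{-4/5}q$ is decreasing, $q\ge\Gamma\eta^{4/5}$. Furthermore,
\begin{equation}\label{pint}
p(\eta)=p(R)-\tfrac12\lambda(R-\eta)+\int_\eta^R\big(3x-\tfrac12\eta\big)\varphi(x)^{-2}\,\d x .
\end{equation}
Hence $3\varphi^2\le q+\frac12R|\lambda|$, and $-Dq=\varphi-2q$ shows that $q$ and $\varphi$ are bounded above. The solution can therefore end at a positive $\eta$ only if $\inf\varphi=0$.

Let $S$ be the set of \emph{overshooting} parameters, for which the solution exists on $(0,R]$ and $J(0+)<0$. For $\lambda\in S$ we have $J<0$ throughout, and $J(R)<0$ implies $S\subset(0,\infty)$.

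\emph{Large $\lambda$ belong to $S$.} Put $M:=2\varphi(R)^{-2}$. As long as $\varphi^{-2}\le M$, identity \eqref{pint} and the bound $q\ge\Gamma R^{-1/5}\eta$ give
\[
3\varphi(\eta)^2\ge3\varphi(R)^2+(R-\eta)\big(\tfrac12\lambda-3MR-\Gamma R^{-1/5}\big).
\]
For large $\lambda$ we conclude that $\varphi\ge\varphi(R)$ on $(0,R]$, and then $J(0+)\le J(R)+\frac32MR^2<0$.

\emph{$S$ is open.} Let $\lambda_0\in S$ and $\kappa:=-J(0+)$. Choose $\eta_0<\min\{R,(\Gamma/(\lambda_0+1))^5\}$ with $15\eta_0^{6/5}<\Gamma\kappa$. For $\lambda$ near $\lambda_0$ the solution exists on $[\eta_0,R]$, and $J(\eta_0)<-\kappa$. Below $\eta_0$, Lemma~\ref{lem:lower}(a) applies as long as $J\le0$. It bounds $\varphi$ from below and gives $J\le J(\eta_0)+15\eta_0^{6/5}/\Gamma<0$. Thus $\lambda\in S$.

Consequently $\lambda_*:=\inf S$ is not in $S$. For $\lambda\in S$ near $\lambda_*$, Lemma~\ref{lem:lower}(b) gives a uniform bound $\varphi\ge c\eta^{2/5}$. By continuous dependence, the solution for $\lambda_*$ exists on $(0,R]$ and has $J\le0$. Since $\lambda_*\notin S$, we must have $J(0+)=0$, and \eqref{bc0} follows from Lemma~\ref{lem:lower}(b).
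\end{proof}

\begin{proposition}\label{prop:exist}
Problem \eqref{prof} has a solution.
\end{proposition}
\begin{proof}
We estimate the solutions of Proposition~\ref{prop:shoot} independently of $R$. The operator $\mathcal L:=2-D-3\varphi^4\frac{\d^2}{\d\eta^2}$ obeys the maximum principle on $[0,R]$. By \eqref{ids} we have $\mathcal Lp=\varphi>0$, while $p(0)=0$ and $p(R)\ge0$. So $p\ge0$, that is, $3\varphi^2\le q$. It follows that $D\sqrt q\ge\sqrt q-1/\sqrt{12}$, and integration from $R$ gives $\sqrt q\le\sqrt\Gamma\eta^{2/5}+1/\sqrt{12}$. Therefore
\[
\varphi\lesssim1+\eta^{2/5},\qquad 0\le q-\Gamma\eta^{4/5}\lesssim1+\eta^{2/5}.
\]
Let $p_0:=\frac54B\eta^{4/5}$. Treating $\eta\le1$ and $\eta\ge1$ separately, we find
\[
|\mathcal L(p-p_0)|\le\varphi+\tfrac35B\varphi^4\eta^{-6/5}\lesssim2+\eta^{2/5}+\tfrac{18}{25}\varphi^4\eta^{-8/5}=\mathcal L(1+\eta^{2/5}).
\]
As $p-p_0$ vanishes at $0$ and $R$, we obtain
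\begin{equation}\label{apriori}
|p-p_0|+|\varphi^2-A^2\eta^{4/5}|\lesssim1+\eta^{2/5}.
\end{equation}

Fix $\eta_1$ such that $\varphi^2\ge\frac12A^2\eta^{4/5}$ on $[\eta_1,R]$ for all $R\ge2\eta_1$. By the mean value theorem, $\psi=p'$ is uniformly bounded at some point of $[\eta_1,2\eta_1]$. Since $\xi'=\varphi^{-2}$, the values $\xi(\eta_1)$ and $J(\eta_1)$ are uniformly bounded. Lemma~\ref{lem:lower}(b) then gives $\varphi\gtrsim\eta^{2/5}$ on $(0,\eta_1]$, and hence $|J|\lesssim\eta^{6/5}$ there. Along a sequence $R\to\infty$ the solutions thus converge locally uniformly to a solution on $(0,\infty)$ with the same bounds. It satisfies \eqref{bc0} by Lemma~\ref{lem:lower}(b), and $\eta^{-2/5}\varphi\to A$ by \eqref{apriori}.

Finally, $y:=\psi-p_0'$ solves
\[
3\varphi^4y'+\tfrac52\eta y=2(p-p_0)-\mathcal L(p-p_0)=\cO(\eta^{2/5})\qquad\text{as }\eta\to\infty .
\]
By \eqref{duh}, $y$ is bounded. Applying \eqref{duh} once more on $[\eta/2,\eta]$, we get $y=\cO(\eta^{-3/5})$. Thus $\eta^{1/5}\psi\to B$.
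\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
Problem \eqref{prof} has at most one solution.
\end{proposition}
\begin{proof}
Suppose that there are two. By Lemma~\ref{lem:far} we may label them so that $\Delta\varphi>0$ for large $\eta$, and we may integrate the difference of the systems \eqref{sys} from infinity. With $u:=-\Delta(\varphi^{-2})$, which has the sign of $\Delta\varphi$, this gives
\[
\Delta\xi=\int_\eta^\infty u\,\d x,\qquad \Delta J=-3\int_\eta^\infty xu\,\d x,\qquad
\Delta q=\tfrac25\eta^{4/5}\int_\eta^\infty x^{-9/5}\Delta\varphi\,\d x .
\]
Consequently,
\[
3\Delta(\varphi^2)(\eta)=\tfrac25\eta^{4/5}\int_\eta^\infty x^{-9/5}\Delta\varphi\,\d x+\int_\eta^\infty\big(3x-\tfrac12\eta\big)u\,\d x .
\]
At the largest zero of $\Delta\varphi$ the right-hand side would be positive. So $\Delta\varphi>0$ on $(0,\infty)$, and $\Delta J(0+)<0$. This contradicts Lemma~\ref{lem:tip}.
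\end{proof}

\subsection{Bounds on the force}
\begin{lemma}\label{lem:sign}
The solution of \eqref{prof} satisfies $\psi>0$, $\theta<\varphi$, and $\theta<\frac{25}4\eta^2\varphi^{-2}$ on $(0,\infty)$.
\end{lemma}
\begin{proof}
The function $y:=\eta^{1/5}\psi$ has the limits $0$ and $B\ge0$ at the two ends, and $Dy=-\eta^{1/5}\theta'$. Suppose that it has a negative minimum. At that point $\theta'=0$ and $D\theta'\le0$. Hence $D\psi=-\frac12\psi>0$, so that $\sigma>0$, $D\varphi>\varphi$, and $D\sigma=-D\varphi<0$. From $D\psi=\frac56\eta\sigma\varphi^{-4}$ we get
\[
D^2\psi=\Big(\frac52+\frac{D\sigma}\sigma-4\frac{D\varphi}\varphi\Big)D\psi<-\frac32D\psi .
\]
Then $D\theta'=-\frac12D\psi-D^2\psi>0$, a contradiction. Thus $\psi\ge0$.

Now \eqref{sigma} and $\sigma(0+)=-\frac16$ imply $\sigma<0$. So $\psi$ is strictly decreasing and therefore positive. Finally, $\xi>0$ and $J<0$, and the third inequality follows from \eqref{ids}.
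\end{proof}

Theorem~\ref{th:profile} follows from Propositions~\ref{prop:exist} and~\ref{prop:unique} together with Lemmas~\ref{lem:tip} and~\ref{lem:sign}.

\section{The time-dependent problem}\label{sec:pde}
Put $\tau:=\theta/\varphi$ and $k_*:=1/(6h_*)$. By Lemma~\ref{lem:tip}, \eqref{far}, and Lemma~\ref{lem:sign}, the function $\tau$ is bounded, $\tau=\cO(\eta)$ at the tip, and $\tau<1$. Moreover,
\begin{equation}\label{hstar}
t+s^{2/5}\lesssim h_*\lesssim t+s^{2/5},\qquad \partial_th_*=\tfrac16(1-\tau),\qquad \partial_tP_*=\tau h_* .
\end{equation}
Our weight is built from the increasing function
\[
\chi(\eta):=\int_0^\eta\frac{2\tau_+(x)}{15x\varphi(x)}\,\d x ,
\]
which is bounded because $\varphi$ grows like $\eta^{2/5}$. As a function of $(s,t)$ it satisfies
\begin{equation}\label{chi}
\partial_t\chi=-2\tau_+k_*,\qquad
3h_*^4(\partial_s\chi)^2=2\tau_+k_*\,\frac{4\theta_+\varphi^2}{25\eta^2}\le2\tau_+k_* .
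\end{equation}
The inequality is the last bound of Lemma~\ref{lem:sign}.

\subsection{Uniqueness}
\begin{proposition}\label{prop:energy}
There is $\delta\in(0,\frac1{10}]$, depending only on $a$ and $b$, with the following property. Let either $L<\infty$ with data as in \eqref{data}, or $L=\infty$ with the data \eqref{exact} and $m\equiv1$. Then two continuations on $[0,T]$ with $|h_i/H-1|\le\delta$, $i=1,2$, coincide.
\end{proposition}
\begin{proof}
In this proof $C$ depends only on $a$ and $b$. The symbol $o(1)$ stands for a bounded function of $t\in(0,T]$ that tends to zero as $t\searrow0$. Let $k:=1/(6H)=k_*/m$. Since $m(0)=1$, \eqref{hstar} gives
\begin{equation}\label{mclose}
\sup_s\,tk_*|m-1|=o(1),\qquad \sup_s\,tk\le C+o(1).
\end{equation}
We also note that $H^2/(1+s)$ is bounded.

\emph{Step 1: equations for the difference.} Let $w:=W_1-W_2$ and $y:=Q_1-Q_2$. Then $w=0$ at $s=0$, and $\partial_sw=0$ at $s=L$. From \eqref{weak} we get $h_1^2-h_2^2=-h_1^2h_2^2\partial_s^2w$, and hence
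\begin{equation}\label{diff}
\partial_tw=y+3h_1^2h_2^2\partial_s^2w,\qquad \partial_ty=-\frac{h_1^2h_2^2}{h_1+h_2}\partial_s^2w .
\end{equation}
All terms are continuous for $t>0$. The combination $Y:=w+6Hy$ almost removes the second derivative from the second equation:
\begin{align*}
\partial_tw&=k(Y-w)+3h_1^2h_2^2\partial_s^2w,\\
\partial_tY&=\big(k+(1-\tau)k_*\big)(Y-w)+3h_1^2h_2^2\Big(1-\frac{2H}{h_1+h_2}\Big)\partial_s^2w .
\end{align*}
With $\omega:=(1+s)^{-2}$ and $\rho:=e^{2\chi}\omega$ we define
\[
E:=\int_0^L\frac{\rho}{H^4}\Big(w^2+\frac12Y^2\Big)\d s,\qquad
G:=t\int_0^L\omega(\partial_sw)^2\d s,\qquad
N:=t\int_0^L\omega H^4(\partial_s^2w)^2\d s .
\]
Directly from \eqref{weak} we have $|y|\lesssim tH$ and $|\partial_s^2w|\lesssim H^{-2}$. Therefore $|\partial_tw|\lesssim H^2$ and $|w|+|Y|\lesssim tH^2$. On intervals of length comparable to $t^{1/2}H^2\lesssim s+t^{5/2}$, the function $H$ varies by a bounded factor, and interpolation gives $|\partial_sw|\lesssim t^{1/2}$. Thus
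\begin{equation}\label{small}
E+G\lesssim t^2 .
\end{equation}
These bounds also justify the integrations by parts below when $L=\infty$.

\emph{Step 2: estimate of $E$.} For $X:=\frac12\log\rho$ we have
\[
\int\rho\,w\,\partial_s^2w=-\int\big(\partial_s(e^Xw)\big)^2+\int\rho(\partial_sX)^2w^2 .
\]
Here $\partial_sX=\partial_s\chi-(1+s)^{-1}$ with $\partial_s\chi\ge0$. So \eqref{chi} and \eqref{mclose} give
\[
3\int\rho\,w\,\partial_s^2w\le\int\frac\rho{H^4}\Big(2\tau_+k_*+\frac{o(1)}t\Big)w^2 .
\]
Furthermore, $\frac12\partial_t\log(\rho H^{-4})=-2(\tau_++1-\tau)k_*$. In the equations of Step~1 we replace $k$ by $k_*$, at a cost of $o(1)E/t$. We also replace the two coefficients of $\partial_s^2w$ by $3H^4$ and $0$, at a cost of
\[
C\delta\int\rho(|w|+|Y|)|\partial_s^2w|\le C\delta(E/t+N).
\]
The result is
\[
\frac{\d E}{\d t}\le2\int\frac{\rho k_*}{H^4}\,\mathcal Q\,\d s+\big(C\delta+o(1)\big)\frac Et+C\delta N,
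\]
where
\begin{align*}
\mathcal Q&=-2(\tau_++1-\tau)\big(w^2+\tfrac12Y^2\big)+(Y-w)\big(w+(1-\tfrac\tau2)Y\big)+2\tau_+w^2\\
&=-(3-2\tau)w^2+\tfrac\tau2wY-\tfrac{|\tau|}2Y^2
\le-\big(3-2\tau-\tfrac{|\tau|}8\big)w^2 .
\end{align*}
Since $\tau<1$, we have $\mathcal Q\le0$.

\emph{Step 3: estimate of $G$.} Integration by parts in difference quotients with respect to $t$ gives
\[
\frac{\d G}{\d t}=\frac Gt-2t\int\omega\,\partial_s^2w\,\partial_tw+4t\int\frac{\omega}{1+s}\,\partial_sw\,\partial_tw .
\]
By the equation for $w$ and \eqref{mclose}, the second term is at most
\[
-6(1-\delta)^4N+N+t\int\omega k^2H^{-4}(Y-w)^2\le-2N+\big(C+o(1)\big)E/t .
\]
The third term is $\lesssim G^{1/2}(E/t+N)^{1/2}$, hence at most $N+E/t+o(1)G/t$. Altogether,
\[
\frac{\d G}{\d t}\le\big(1+o(1)\big)\frac Gt-N+\big(C+o(1)\big)\frac Et .
\]

\emph{Step 4: conclusion.} Fix $\kappa>0$ and $\delta>0$ with $C\delta\le\kappa$ and $C(\delta+\kappa)\le1$. Then $\mathcal E:=E+\kappa G$ satisfies $\frac{\d\mathcal E}{\d t}\le(1+o(1))\mathcal E/t$. So $t^{-3/2}\mathcal E$ is non-increasing for small $t$, and by \eqref{small} it tends to zero as $t\searrow0$. Hence $\mathcal E=0$ for small $t$, and by Gronwall's lemma on all of $[0,T]$. Thus $w=y=0$.
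\end{proof}

We keep this $\delta$ from now on, and $L$ is finite unless stated otherwise. Uniqueness from a positive initial time needs no smallness. Indeed, if two solutions agree at $t_1>0$, define $w:=\int_{t_1}^t(P_1-P_2)\,\d t'$. The coefficients in \eqref{diff} are then bounded above and below, so that
\begin{equation}\label{regular}
\frac{\d}{\d t}\int_0^L\big((\partial_sw)^2+y^2\big)\,\d s\lesssim\int_0^Ly^2\,\d s .
\end{equation}
Hence the solutions agree for $t\ge t_1$.

\subsection{Approximate solutions}
Take a restart of size $\eps\le\delta$ at a time $t_0\in(0,1)$. For $0\le t\le t_0$ we define $(h,P)$ by \eqref{restart} and put $Q:=P+3h^2$. For $t_0\le t\le1$ we solve the truncated system
\begin{equation}\label{trunc}
\partial_tP=3\hat h^4\partial_s^2P+\hat h,\qquad\partial_tQ=\hat h,\qquad P|_{s=0}=\partial_sP|_{s=L}=0 .
\end{equation}
Here $h:=((Q-P)_+/3)^{1/2}$, and $\hat h$ is the point of $[(1-\delta)H,(1+\delta)H]$ closest to $h$. We call the result an \emph{approximate solution}.

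\begin{lemma}\label{lem:approx}
System \eqref{trunc} has a solution with $P\in W^{2,1}_2$ and $Q$ continuous. Uniformly in $t_0$ and in the restart,
\begin{equation}\label{near}
|P-P_0|+|Q-Q_0|+|h^2-H^2|\lesssim th_*\qquad\text{on }[0,L]\times[0,1].
\end{equation}
\end{lemma}
\begin{proof}
For $t\ge t_0$, the function $\hat h$ is bounded above and below and is Lipschitz in $Q-P$. Given a continuous $P$, solve the ordinary differential equation for $Q$. With the resulting continuous $\hat h$, solve the linear equation for a new $P$. Its initial value lies in $H^1$ and vanishes at $s=0$, because $v_0\in L^2$. The new $P$ is therefore unique and bounded in $W^{2,1}_2$ independently of the given one, as one sees by testing with $\partial_s^2P$; cf.~\cite{LSU}. Since $W^{2,1}_2$ embeds compactly into $C^0$, Schauder's theorem gives a fixed point.

For $t\le t_0$, estimate \eqref{near} follows from \eqref{hstar}. For $t\ge t_0$ the bound on $Q$ is clear. The function $\pi:=P-P_0$ satisfies the boundary conditions in \eqref{trunc} and
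\[
|\partial_t\pi-3\hat h^4\partial_s^2\pi|\lesssim h_*+h_*^4s^{-6/5}.
\]
The barrier $\Xi:=t(t+s^{2/5})$ has $\partial_s\Xi>0$ and
\[
\partial_t\Xi-3\hat h^4\partial_s^2\Xi=2t+s^{2/5}+\tfrac{18}{25}\hat h^4ts^{-8/5}\gtrsim h_*+h_*^4s^{-6/5},
\]
as one checks separately for $s^{2/5}\le t$ and $s^{2/5}\ge t$. The maximum principle applies, since $\hat h$ can be approximated by smooth coefficients. Using it on $(s_0,L)$ and letting $s_0\searrow0$, we get $|\pi|\lesssim\Xi\lesssim th_*$. The bound on $h^2-H^2$ follows, because $|H^2-h_0^2|\lesssim th_*$.
\end{proof}

We call an approximate solution \emph{admissible up to time} $\mu\ge t_0$ if $|h/H-1|\le\delta$ for $t\le\mu$. It then solves \eqref{PQ} on $[t_0,\mu]$, and in particular $\partial_th^{-2}=\partial_s^2P$ there. So the residuals in \eqref{weak},
\[
\varrho_1:=Q-Q_0-\int_0^th\,\d t',\qquad \varrho_2:=\partial_s^2W-h^{-2}+h_0^{-2},
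\]
are independent of $t\in[t_0,\mu]$. For $t\le t_0$, comparison with the exact continuation $(h_*,P_*)$ gives
\begin{equation}\label{resid}
\begin{aligned}
|\varrho_1|&\lesssim(|m-1|+\eps)\,th_*,\\
\varrho_2&=t\,\partial_s(v_0-Bs^{-1/5})+(1-m^{-2})(h_*^{-2}-A^{-2}s^{-4/5})+(H^{-2}-h^{-2})+\partial_s^2\int_0^tt'^2f\,\d t' .
\end{aligned}
\end{equation}
In the integral, $f$ is evaluated at $st'^{-5/2}$. The last two terms of $\varrho_2$ vanish for $s\ge t_0^{5/2}$.

\subsection{Passage to the limit}
\begin{lemma}\label{lem:compact}
Let $(h^j,P^j)$ be approximate solutions with restart times $t_j\to0$ and sizes $\eps_j$, admissible up to times $\mu_j\ge t_j$.
\begin{itemize}
\item[(a)] If $\mu_j=T$ is fixed, a subsequence converges uniformly on $[0,L]\times[0,T]$ to a continuation with $|h/H-1|\le\delta$. Its component $P$ lies in $W^{2,1}_2$ away from $t=0$.
\item[(b)] If $\mu_j\to0$ and $\eps_j\to0$, then $\mu_j^{-1}h^j(\mu_j^{5/2}s,\mu_jt)\to h_*(s,t)$ locally uniformly on $[0,\infty)\times[0,1]$.
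\end{itemize}
\end{lemma}
\begin{proof}
In case (b) we rescale $h^j$ as stated, and $P^j,Q^j$ likewise with the factor $\mu_j^{-2}$. We keep the notation and put $T=1$. The equations and the bounds \eqref{near}, \eqref{resid} are invariant under this scaling. The rescaled $m$ tends to $1$ locally uniformly. The rescaled $v_0$ is $\lesssim s^{-1/5}$ and tends to $Bs^{-1/5}$. In both cases, \eqref{resid} shows that $\varrho_1\to0$ locally uniformly and that $\varrho_2\to0$ in distributions on $\{s>0\}$. We work on a fixed bounded $s$-interval.

\emph{Convergence of $P^j$.} Let $\nu>0$. For $t\ge\nu/2$ the coefficient $3(h^j)^4$ is locally bounded above and below, and $P^j$ is locally bounded. At the restart time $P^j$ is bounded in $H^1_{\rm loc}$. The local $W^{2,1}_2$ estimate therefore gives a uniform bound, and hence equicontinuity, at all times $t\ge\nu$ after the restart. Before the restart, equicontinuity for $t\ge\nu$ is an issue only in case (b), where it follows from \eqref{restart} and $\eps_j\to0$. Together with \eqref{near} for $t\le\nu$, this shows that a subsequence of $P^j$ converges uniformly.

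\emph{Convergence of $Q^j$.} There is no smoothing in $s$ for $Q^j$, so we use its equation. We have
\[
h^i-h^j=\frac{(Q^i-Q^j)-(P^i-P^j)}{3(h^i+h^j)} .
\]
For large $i,j$ we have $1/(3(h^i+h^j))\le\frac32k_*+C$ with a constant $C$. Indeed, $\delta\le\frac1{10}$, and $m\ge\frac9{10}$ except where $s$ is bounded away from zero. By \eqref{hstar} and \eqref{chi},
\[
\int_\nu^tk_*\,\d t'=\log\frac{h_*(s,t)}{h_*(s,\nu)}+\int_\nu^t\tau k_*\,\d t'\le\log\frac{h_*(s,t)}{h_*(s,\nu)}+\frac12\sup\chi .
\]
At time $\nu$, estimate \eqref{near} bounds $|Q^i-Q^j|$ by a multiple of $\nu h_*(s,\nu)$, up to a term that tends to zero. Gronwall's lemma now yields, uniformly in $s$ and $t\in[\nu,T]$,
\[
\limsup_{i,j\to\infty}|Q^i-Q^j|\lesssim\sup_s\,\nu\,h_*(s,\nu)^{-1/2}\lesssim\nu^{1/2}.
\]
For $t\le\nu$ the same bound follows from \eqref{near}. As $\nu$ is arbitrary, $Q^j$ and $h^j$ converge uniformly.

\emph{Identification of the limit.} The limit satisfies the first two equations in \eqref{weak} and the bound $|h/H-1|\le\delta$. In case (a), $\varrho_2\to0$ uniformly near $s=L$, so $W^j$ converges in $C^2$ with respect to $s$ there. As $\partial_sW^j|_{s=L}=\cO(t_j)$, the boundary condition holds as well. In case (b), a diagonal subsequence gives a continuation of \eqref{exact} on the half-line with $|h/h_*-1|\le\delta$. By Proposition~\ref{prop:energy} it equals $(h_*,P_*)$, and so the whole sequence converges.
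\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:cont} and~\ref{th:micro}]
We claim that for each $\gamma\in(0,\delta]$ there are $T_\gamma,\eps_\gamma>0$ such that every approximate solution of size at most $\eps_\gamma$ satisfies
\begin{equation}\label{claim}
|h/H-1|\le\gamma\qquad\text{for }t\le T_\gamma .
\end{equation}
Otherwise there are approximate solutions with sizes $\eps_j\to0$ for which $|h^j/H-1|$ first reaches the value $\gamma$ at points $(s_j,\mu_j)$ with $\mu_j\to0$. For large $j$ we have $\mu_j>t_j$, and the $j$th solution is admissible up to time $\mu_j$. By \eqref{near},
\[
|h^j/H-1|\lesssim t/h_*\lesssim(1+\eta)^{-2/5},
\]
so $s_j\mu_j^{-5/2}$ is bounded. Lemma~\ref{lem:compact}(b) then gives $h^j/H\to1$ at $(s_j,\mu_j)$, a contradiction. This proves \eqref{claim}.

Let $T:=T_\delta$ and $\eps_0:=\eps_\delta$. Lemma~\ref{lem:compact}(a), applied with $f=g=0$, provides a continuation on $[0,T]$ with the stated regularity. It inherits \eqref{claim} for all $\gamma$, so that $\sup_s|h/H-1|\to0$ as $t\searrow0$.

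Consequently its rescalings, defined as in Lemma~\ref{lem:compact}(b), converge locally uniformly to $h_*$. By \eqref{weak}, the rescaled $W(\cdot,1)$ converge uniformly on $[0,1]$, and their second derivatives converge in $L^1(0,1)$. So their first derivatives converge at $s=0$, which is the statement $t^{-1/2}z_\tip\to\xi_\tip$.

A continuation satisfying \eqref{class} has $|\tilde h/H-1|\le\delta$ on $[0,L]\times[0,t_1]$ for some $t_1>0$. Near $s=0$ this follows from $m(0)=1$, and elsewhere from continuity. It coincides with $(h,P)$ up to time $t_1$ by Proposition~\ref{prop:energy}, and afterwards by \eqref{regular}. This proves Theorem~\ref{th:cont}.

For a restart of size at most $\eps_0$, the truncation is inactive on $[t_0,T]$ by \eqref{claim}. Hence the approximate solution solves \eqref{PQ} there, and it is the only solution by \eqref{regular}. As $t_0\searrow0$, every sequence of such solutions has a uniformly convergent subsequence by Lemma~\ref{lem:compact}(a). Its limit is $(h,P)$ by Proposition~\ref{prop:energy}. This proves Theorem~\ref{th:micro}.
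\end{proof}

\end{document}
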